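\documentclass{ws-mpla}

\begin{document}

\markboth{}{Separating Extra-Dimensional Gravity from Nuclear Structure}

\catchline{}{}{}{}{}

\title{Separating Extra-Dimensional Gravity from Nuclear Structure
in Helium-like Ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The level shifts that large extra dimensions produce in helium-like ions
arise mostly at the nucleus. For three or more extra dimensions we show
that the shifts of $s$ states can be imitated by a redistribution of the
nuclear charge, and we find the part of the gravitational effect that
cannot. Through first order in the ratio of the nuclear radius to the
electron Compton wavelength, and to all orders in $Z\alpha$, an arbitrary
spherical charge distribution enters the spectrum through two constants.
Gravity adds exactly one more, a weighted Shapiro delay across the nucleus.
A combination of the $1s^2$, $1s2s$ and $1s2p_{1/2}$ ionization energies
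isolates it. At leading order in $1/Z$ we obtain the weights and the signal
in closed form for every $n\geq2$ in the ADD model. Published nuclear-size
corrections cancel in this combination to a few parts in $10^5$. For
Pb$^{80+}$ and a gravity scale of 1 TeV the signal is $-2.3$ Hz for $n=2$
and $-0.34$ Hz for $n=3$, far below present experimental sensitivity.
\end{abstract}

\ccode{PACS Nos.: 04.50.-h; 04.80.Cc; 31.30.J-.}

The Standard Model does not explain why gravity is so much weaker than the
gauge forces. In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD)
\cite{ADD} the reason is geometric. Matter and gauge fields live on a
three-brane, while gravitational flux spreads over $n$ further dimensions,
compactified on a torus of radius $R$. The reduced Planck mass is related to
a fundamental scale $M_D$ by $\bar M_P^2=M_D^{n+2}R^n$ ($\hbar=c=1$), and
the attraction of two masses steepens at short distance,
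\begin{equation}
V_{\rm grav}(r)\propto-\frac{m_1m_2}{M_D^{n+2}\,r^{n+1}}\qquad(r\ll R).
\label{newton}
\end{equation}
Luo and Liu \cite{LuoLiu} proposed to look for this potential in atomic
spectra, and Liu, Zhang and Duan \cite{LZD} extended the proposal to
two-electron ions. They used a variational Schr\"odinger wave function and
cut off the radial integral at the nuclear surface. Their ground-state
shifts reach $-3.1$ Hz ($n=2$) and $-7.4\times10^{-5}$ Hz ($n=3$) in
Pb$^{80+}$.

Later work refined the calculation for one-electron systems. Zhou, Zhou and
Qiao \cite{Zhou} used the Dirac equation and an extended nucleus. Dahia and
Lemos \cite{DL} replaced the cutoff by the thickness of the brane and found
that the nuclear interior dominates for $n\geq3$. Dahia, Maciel and Lemos
\cite{DML} wrote down the Dirac and Maxwell equations in the brane metric
and applied their nonrelativistic limit to Rydberg states. Dzuba, Flambaum
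and Munro-Laylim \cite{DFM} solved the Dirac equation with the potential
(\ref{newton}), fixing the cutoff by the absence of collapsed bound states.
All the results for $s$ states share one difficulty. The shift is generated
where the electron also probes the nuclear charge distribution, which is not
known independently and is itself changed by gravity. Molecules
\cite{Salumbides} and Rydberg states avoid this region, but lose the
enhancement that comes from it.

The removal of nuclear parameters by combining several levels is an old
idea. It underlies King plots and their generalizations \cite{King,MTY,YHK}
and the specific differences used to test QED \cite{Karshenboim,Shabaev01},
and such methods are used in searches for new forces \cite{Delaunay}. The
usual two-level combination rests on the proportionality of all $j=1/2$
densities inside the nucleus \cite{Shabaev93}. This holds up to terms of
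relative order $mr_N$, where $m$ is the electron mass and $r_N$ the nuclear
radius. We shall see that gravity first differs from a change of the charge
distribution at just this order.

In this paper we determine the terms of order $mr_N$ for an arbitrary
spherical nucleus, and so separate the two effects. Write
\begin{equation}
\zeta=Z\alpha,\qquad \gamma=\sqrt{1-\zeta^2},\qquad b=\sqrt{2+2\gamma}.
\end{equation}
Let $\delta E_{1s}$, $\delta E_{2s}$ and $\delta E_{2p}$ be the shifts of
the levels $1s^2\,{}^1S_0$, $1s2s\,{}^1S_0$ and $1s2p_{1/2}\,{}^3P_0$,
measured from the hydrogen-like ground state. At leading order in $1/Z$ the
nuclear charge distribution cancels, through relative order $mr_N$, in
\begin{equation}
\mathcal S=\delta E_{2p}+\frac{b}{b+2}\,\delta E_{2s}
-b^{-b^2}\,\delta E_{1s}.
\label{S}
\end{equation}
Gravity does not cancel. Its contribution is given by Eq.~(\ref{S3}) for
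$n\geq3$ and by Eq.~(\ref{S2}) for $n=2$, to all orders in $\zeta$. The
underlying decomposition, Eq.~(\ref{main}), also holds for correlated
states. To our knowledge the decomposition, the sum rule and these values
are new.

We work to first order in the gravitational field. The nucleus is a static
spherical source of mass $M$ and mass density $\rho_M$, with its mass and
charge inside $r\leq r_N$. Recoil is neglected, and so is the gravity
generated by the electrons, by the Coulomb field and by nuclear stresses.
We omit radiative corrections and the effect of the metric on photon
exchange between the electrons, which are of relative order $\alpha$ at
fixed $\zeta$. The metric on the brane is then \cite{GRW}
\begin{equation}
ds^2=-(1+2\Phi)\,dt^2+(1-2\Psi)\,d\mathbf x^2,\qquad
\Psi=\frac{\Phi}{n+1},
\end{equation}
where, in momentum space,
\begin{equation}
\tilde\Phi(q)=-\frac{n+1}{n+2}\,\Delta(q)\,\tilde\rho_M(q),\qquad
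\Delta(q)=\frac1{\bar M_P^2}\sum_i\frac1{q^2+m_i^2},
\end{equation}
and $m_i$ are the Kaluza--Klein masses. We put $\chi=\Phi+\Psi$.

For $n\geq3$ the sum is dominated by the modes near its ultraviolet cutoff
$\Lambda$. At nuclear momenta it is a constant $\eta$, which collider
analyses write as $4\pi/\Lambda_T^4$ \cite{GRW}. Hence
\begin{equation}
\chi=-\eta\rho_M,\qquad \Psi=-\frac{\eta\rho_M}{n+2}\qquad(n\geq3).
\label{contact}
\end{equation}
For $n=2$ one has $\Delta=\pi M_D^{-4}\ln(\Lambda^2/q^2)$, or equivalently
\begin{equation}
\Phi(\mathbf r)=-\frac{3}{8M_D^4}\int_{|\mathbf r-\mathbf r'|>\varepsilon}
\frac{\rho_M(\mathbf r')\,d^3r'}{|\mathbf r-\mathbf r'|^3}\qquad(n=2),
\label{logcase}
\end{equation}
with $\varepsilon=e^{1-\gamma_E}/\Lambda$ and $\gamma_E$ Euler's constant.
Far from the nucleus this is $-K/r^3$, where $K=3M/(8M_D^4)$. At the TeV
scale $|\Phi|\lesssim10^{-13}$ everywhere.

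Let $V(r)$ be the potential energy of an electron in the flat-space field of
the nucleus, and let $H_0=\boldsymbol\alpha\cdot\mathbf p+\beta m+V$. In the
above metric the Dirac Hamiltonian and Gauss's law read \cite{DML}
\begin{equation}
H=\tfrac12\{1+\chi,\boldsymbol\alpha\cdot\mathbf p\}+(1+\Phi)\beta m+V_g,
\qquad
\nabla\cdot[(1-\chi)\nabla V_g]=\nabla^2V.
\end{equation}
The second equation gives $V_g=V-\int_r^\infty\chi V'dr$. We also allow the
charge distribution to differ from the assumed one, which adds an unknown
potential $\delta V$ supported in the nucleus. This term covers both our
ignorance of the nucleus and its deformation by its own gravity.

Between eigenstates $a,a'$ of $H_0$ with mean energy $\bar E$, the
anticommutator $\frac12\{\chi,\boldsymbol\alpha\cdot\mathbf p\}$ equals
$\chi(\bar E-V-\beta m)$. One integration by parts then gives
\begin{equation}
\langle a|\delta H|a'\rangle
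=\langle a|\,\chi\bar E-\Psi\beta m+U\,|a'\rangle,\qquad U=W+\delta V,
\label{master}
\end{equation}
where
\begin{equation}
W(r)=\int_r^\infty\chi'V\,dr .
\end{equation}
For $\bar E\to m$ and $\beta\to1$ the first two terms reduce to the
Newtonian energy $m\Phi$. The term $W$ is absent from calculations based on
Eq.~(\ref{newton}), yet it is the larger one. Inside a uniform nucleus
Eq.~(\ref{contact}) gives $W=\chi\zeta/r_N$, which for $n=3$ is about
$4m\Phi$ in helium and $40m\Phi$ in lead. However, it has the same form as
$\delta V$. The gravitational shift of a single level is therefore not
defined until one says how the charge distribution is held fixed.

To find what is well defined, we need the $j=1/2$ orbitals near the nucleus.
Assume that the charge density is bounded and nonnegative and that
$\zeta<1$. Then $V$ is bounded and $-\zeta/r\leq V<0$. Let $G/r$ and $F/r$
be the large and small radial components. Put $(g,f)=(G,F)$ for $s_{1/2}$
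orbitals ($\kappa=-1$) and $(g,f)=(F,-G)$ for $p_{1/2}$ orbitals
($\kappa=1$). With $\mu=-\kappa m$, both kinds obey
\begin{equation}
g'=\frac gr+(E-V+\mu)f,\qquad f'=-\frac fr-(E-V-\mu)g,
\end{equation}
and $m(G^2-F^2)=\mu(g^2-f^2)$. In the variables $g=\sqrt N\cos\theta$ and
$f=\sqrt N\sin\theta$ the equations become
\begin{equation}
\theta'=V-E-\frac{\sin2\theta}{r}+\mu\cos2\theta,\qquad
(\ln N)'=\frac{2\cos2\theta}{r}+2\mu\sin2\theta,
\label{prufer}
\end{equation}
with $\theta(0)=0$ for the regular solution.

Denote the solution with $E=\mu=0$ by $\theta_0,N_0$. It satisfies
$\theta_0'<0$ at $\theta_0=0$, and $\theta_0'\geq0$ at
$\sin2\theta_0=-\zeta$, so $\theta_0$ stays between these two values. Thus
\begin{equation}
2\gamma\leq\frac{rN_0'}{N_0}=2\cos2\theta_0\leq2 .
\label{cos}
\end{equation}
In particular $N_0r^{-2\gamma}$ is nondecreasing, and
\begin{equation}
\int_0^rN_0(r')\,r'^{\,i-1}dr'\leq\frac{N_0(r)\,r^i}{2\gamma+i}
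\qquad(i=1,2).
\label{mono}
\end{equation}
Outside the nucleus $g$ and $f$ are combinations of $r^{\pm\gamma}$, and we
normalize $N_0r^{-2\gamma}\to1$ at infinity. For any orbital define $u>0$ by
$u^2=\lim_{r\to0}N/N_0$, and set
\begin{equation}
x=E+\frac\mu2,\qquad h(r)=\frac1{N_0}\int_0^rN_0\,dr',\qquad
\ell(r)=4\int_0^rh\sin2\theta_0\,\frac{dr'}{r'} .
\end{equation}
We claim that, for $\omega\geq|E|+m$ and $\omega r\leq\gamma$,
\begin{equation}
|\theta-\theta_0|\leq\omega r,\qquad
\Bigl|\ln\frac{N}{u^2N_0}-x\,\ell(r)\Bigr|\leq8\omega^2r^2 .
\label{lemma}
\end{equation}
The constants do not depend on the nucleus. The point of Eq.~(\ref{lemma})
is that the first-order term involves $E$ and $\kappa$ only through the
single number $x$.

To prove it, put $\vartheta=\theta-\theta_0$. Equation (\ref{prufer}) and
Taylor's theorem give
\begin{equation}
(N_0\vartheta)'=N_0\Bigl[-E+\mu\cos2\theta+\frac{\sigma}{r}\Bigr],\qquad
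|\sigma|\leq2\vartheta^2 .
\label{vartheta}
\end{equation}
Near the origin $\vartheta\simeq(\mu-E)r/3$, so the first inequality in
(\ref{lemma}) holds there. If it holds up to $r$, then Eqs.~(\ref{mono}) and
(\ref{vartheta}) give
\[
|\vartheta|\leq\frac{\omega r}{2\gamma+1}+\frac{\omega^2r^2}{\gamma+1}
<\omega r\qquad(\omega r\leq\gamma).
\]
By continuity it holds on the whole range.

Next let $\theta_1$ be the linear approximation to $\vartheta$, defined by
$(N_0\theta_1)'=N_0(-E+\mu\cos2\theta_0)$. Since $2N_0\cos2\theta_0=rN_0'$,
an integration by parts, of the kind that yields the virial relations of the
Dirac equation \cite{Shabaev91}, gives
\begin{equation}
\theta_1=\tfrac12\mu r-x\,h(r).
\end{equation}
The sources of $\vartheta$ and $\theta_1$ differ by at most
$4\omega^2rN_0$, so Eq.~(\ref{mono}) gives
$|\vartheta-\theta_1|\leq2\omega^2r^2$. The linear part of
$(\ln N-\ln N_0)'$ is
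\begin{equation}
-\frac4r\,\theta_1\sin2\theta_0+2\mu\sin2\theta_0
=\frac{4xh}{r}\sin2\theta_0=x\,\ell' ,
\end{equation}
in which the terms containing $\mu$ alone have cancelled. The rest is
bounded by
\[
\frac4r\bigl(\vartheta^2+|\vartheta-\theta_1|\bigr)+4m|\vartheta|
\leq16\omega^2r .
\]
Integrating from the origin completes the proof of Eq.~(\ref{lemma}).

For two orbitals with the same $\kappa$ we have
$g_ag_{a'}\pm f_af_{a'}=\sqrt{N_aN_{a'}}\cos(\theta_a\mp\theta_{a'})$.
With $\bar x=(x_a+x_{a'})/2$, Eq.~(\ref{lemma}) therefore gives
\begin{eqnarray}
g_ag_{a'}+f_af_{a'}&=&u_au_{a'}N_0\,[1+\bar x\ell+O(\omega^2r^2)],
\nonumber\\
g_ag_{a'}-f_af_{a'}&=&u_au_{a'}N_0\,[\cos2\theta_0+O(\omega r)].
\label{bilinear}
\end{eqnarray}
Suppose now that $\Phi$ and $\Psi$ vanish outside the nucleus, as they do
for $n\geq3$. Insert Eq.~(\ref{bilinear}) into Eq.~(\ref{master}) and use
$\bar E=\bar x-\mu/2$. To the order kept, the matrix element is
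\begin{equation}
u_au_{a'}\Bigl[\int UN_0\,dr+\bar x\int(\chi+U\ell)N_0\,dr
-\frac\mu2\,J\Bigr],
\label{element}
\end{equation}
where
\begin{equation}
J=\int_0^\infty(\chi N_0+\Psi rN_0')\,dr
=\int_0^\infty(\Phi-r\Psi')\,N_0\,dr .
\label{J}
\end{equation}
The quantity $1+\Phi-r\Psi'$ is the radial speed of light in terms of the
area radius $(1-\Psi)r$ and the time at infinity. Hence $-J$ is a Shapiro
delay weighted with $N_0$, and it does not depend on the choice of radial
coordinate.

Electron correlation can be included at this stage. Take any two-electron
configuration-interaction state built from finitely many eigenfunctions of
$H_0$, bound or box-quantized, with $|E|+m\leq\omega$ and $\omega r_N\ll1$.
Let $\Gamma_{aa'}$ be its one-body density matrix, and define the electronic
factors
\begin{equation}
C=\sum\Gamma_{aa'}u_au_{a'},\quad
C'=\sum\Gamma_{aa'}u_au_{a'}\bar x,\quad
C_+=\sum_{\kappa=1}\Gamma_{aa'}u_au_{a'} .
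\end{equation}
The sums run over pairs of $j=1/2$ orbitals with equal $\kappa$ and equal
magnetic quantum number. Since $-\mu/2=-m/2$ for $\kappa=-1$ and
$-\mu/2=-m/2+m$ for $\kappa=1$, the expectation value of $\delta H$ is
\begin{equation}
\delta E=X_0\,C+X_1\,C'+mJ\,C_+ ,
\label{main}
\end{equation}
with the state-independent constants
\begin{equation}
X_0=\int UN_0\,dr-\frac{mJ}{2},\qquad X_1=\int(\chi+U\ell)N_0\,dr .
\end{equation}
By Eq.~(\ref{bilinear}), the error in Eq.~(\ref{main}) is at most a constant
times
\begin{equation}
\sum|\Gamma_{aa'}|u_au_{a'}\int
\bigl[\omega^2r_N^2|U|+\omega^2r_N(|\Phi|+|\Psi|)\bigr]N_0\,dr .
\label{error}
\end{equation}
Orbitals with $j\geq3/2$ have densities at the nucleus smaller by at least
two powers of $\omega r_N$, so they enter only at the order of this error.

Equation (\ref{main}) shows what spectroscopy can measure at this order.
The function $\ell$ is strictly decreasing, so $N_0$ and $\ell N_0$ are
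linearly independent. A suitable $\delta V$ therefore changes $X_0$ and
$X_1$ by any prescribed amounts, while it leaves $J$ untouched. It follows
that $J$ is the only gravitational quantity that can be distinguished from
nuclear structure. States made of $s$ orbitals have $C_+=0$, so their whole
shift can be imitated by moving nuclear charge. Such a shift becomes
informative only if the charge distribution is taken from another probe,
whose own response to gravity must then be included.

Conversely, for any three energy intervals the vectors $(C,C')$ are linearly
dependent. There are thus weights $w_i$ with
$\sum w_iC_i=\sum w_iC_i'=0$, and for them
\begin{equation}
\sum_iw_i\,\delta E_i=mJ\sum_iw_i\,C_{+,i}.
\label{sumrule}
\end{equation}
This derivation did not use the relation between $\Phi$ and $\Psi$. It
applies equally to other compactifications and to a short-range scalar
force, for which $\Psi=-\Phi$. Any further contact interaction that acts on
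the electron as a potential is part of $\delta V$.

We now evaluate the weights at leading order in $1/Z$. The inner electron
then cancels in each ionization energy, and the three intervals are the
$1s$, $2s$ and $2p_{1/2}$ orbital energies, labelled $1$, $2$ and $p$. With
$w_p=1$, Eq.~(\ref{sumrule}) becomes
\begin{equation}
\mathcal S=m\,u_p^2J .
\label{SJ}
\end{equation}
The errors are also proportional to $u_p^2$, which matters because $u_p$ is
small at low $Z$. Indeed, for any function $\phi(E,\mu)$,
\begin{eqnarray*}
\sum_aw_au_a^2\,\phi(E_a,\mu_a)&=&u_p^2\Bigl[\phi(E_p,-m)-\phi(E_2,m)\\
&&{}+(x_2-x_p)\,\frac{\phi(E_2,m)-\phi(E_1,m)}{E_2-E_1}\Bigr].
\end{eqnarray*}
The remainders in Eq.~(\ref{lemma}) are analytic in $E$, and the same proof
bounds them for complex $|E|\leq2m$ with larger constants. Cauchy's
inequality then bounds the difference quotient. So $\delta V$ enters
$\mathcal S$ only as $O(m^2r_N^2)\,u_p^2\int|\delta V|N_0\,dr$. Since $W$ is
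of order $\chi\zeta/r_N$, the gravitational term has relative error
$O(mr_N)$.

For a point nucleus $E_1=m\gamma$ and $E_2=E_p=mb/2$. Put
\begin{equation}
k=\frac{2\zeta m}{b},\qquad y=kr,\qquad
P=\frac{k\,y^{2\gamma}e^{-y}}{b\,\Gamma(2\gamma+1)} .
\end{equation}
The standard Dirac--Coulomb functions \cite{BLP} give the following
densities $N=G^2+F^2$ and $D=G^2-F^2$:
\begin{eqnarray}
N_1&=&b^{b^2}Pe^{-(b-1)y},\qquad D_1=\gamma N_1,\nonumber\\
N_2&=&\frac P2\Bigl[(b-1)(b+2)-(b+2)y+\frac{y^2}{b-1}\Bigr],\nonumber\\
N_p&=&\frac P2\Bigl[(b+1)(2-b)+(2-b)y+\frac{y^2}{b+1}\Bigr],\nonumber\\
D_2&=&\frac P2\Bigl[(b-1)(b+2)(\gamma-y)+\frac{by^2}{2(b-1)}\Bigr],
\nonumber\\
D_p&=&\frac P2\Bigl[(b+1)(2-b)(y-\gamma)+\frac{by^2}{2(b+1)}\Bigr].
\label{densities}
\end{eqnarray}
Let $c_a$ be the coefficient of $r^{2\gamma}$ in $N_a$ as $r\to0$. For an
extended nucleus, matching at $r_N$ to the regular and irregular Coulomb
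solutions adds an irregular part of relative size $(r_N/r)^{2\gamma}$. It
gives $u_a^2=c_a[1+O(mr_N)]$ provided $\gamma>1/2$, that is $Z\leq118$,
which we assume from now on.

From Eq.~(\ref{densities}),
\[
c_1:c_2:c_p=2b^{b^2}:(b-1)(b+2):(b+1)(2-b).
\]
Also $x_2-x_p=m$ and $x_2-x_1=m(b+1)(2-b)/2$. The conditions
$\sum w_ac_a=\sum w_ac_ax_a=0$ then give $w_2=b/(b+2)$ and $w_1=-b^{-b^2}$,
which are the weights in Eq.~(\ref{S}). As a direct check,
\begin{equation}
\sum_aw_aN_a=P\bigl[A(y)-e^{-(b-1)y}\bigr],\qquad
A(y)=1-(b-1)y+a_2y^2,
\label{calN}
\end{equation}
where $a_2=(b^2+b-1)/[(b^2-1)(b+2)]$. The bracket vanishes to second order
at $y=0$, as it should.

The cancellation can also be tested independently of our derivation.
Yerokhin \cite{Yerokhin} has tabulated the full nuclear-size corrections to
the three Dirac levels for a Fermi charge distribution. Table 1 inserts his
values into Eq.~(\ref{S}) and into the usual two-level combination. For lead
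and uranium, going from two levels to three reduces the relative residue by
factors of about 50 and 160.

\vskip 4mm
\textbf{Table 1.} Test of the sum rule with the coefficients $G_N$ of
Ref.~\refcite{Yerokhin}. In the notation used there,
$\delta E_{1s}:\delta E_{2s}:\delta E_{2p}
=2^{2\gamma+1}G_N(1s):G_N(2s):\frac3{16}\zeta^2G_N(2p_{1/2})$. The two-level
residue is $c_1\delta E_{2s}/(c_2\delta E_{1s})-1$, and the three-level
residue is $\mathcal S/(b^{-b^2}\delta E_{1s})$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$Z$ & $G_N(1s)$ & $G_N(2s)$ & $G_N(2p_{1/2})$ & Two levels & Three levels\\
\hline
50 & 1.20359 & 1.23201 & 1.33709 & $-2.8\times10^{-4}$ & $1\times10^{-5}$\\
82 & 1.66215 & 1.75274 & 2.23631 & $-2.1\times10^{-3}$ & $4\times10^{-5}$\\
92 & 1.89675 & 2.01331 & 2.78573 & $-3.9\times10^{-3}$ & $-2\times10^{-5}$\\
\hline
\end{tabular}
\end{center}
\vskip 4mm

It remains to calculate the ADD signal. For $n\geq3$, Eqs.~(\ref{contact}),
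(\ref{cos}), (\ref{J}) and (\ref{SJ}) give at once
\begin{equation}
\mathcal S=-\eta\,m\int\rho_M(r)\,\rho_p(r)
\Bigl[1+\frac{2\cos2\theta_0(r)}{n+2}\Bigr]d^3r\qquad(n\geq3),
\label{S3}
\end{equation}
where $\rho_p=u_p^2N_0/(4\pi r^2)$ is the $2p_{1/2}$ probability density.
The bracket lies between $1+2\gamma/(n+2)$ and $1+2/(n+2)$, so the signal
cannot vanish for any nucleus. No radial cutoff appears. The only new
parameter is the coupling $\eta$ that colliders constrain.

For explicit values we take a uniform sphere and put
\begin{equation}
s=2\gamma-2=b^2-4,\qquad t=\frac r{r_N},\qquad
N_0=r_N^{2\gamma}\,t^2\nu(t).
\end{equation}
To first order in $\zeta$, Eq.~(\ref{prufer}) reads
$(r^2\theta_0)'=r^2V$. Hence $\theta_0=-\zeta(t/2-t^3/10)$ inside the
nucleus and $\theta_0=-\zeta(1/2-1/(10t^2))$ outside. Integrating
Eq.~(\ref{cos}) inward from infinity gives
\[
\ln\nu=\zeta^2\Bigl(\frac{13}{60}-\frac{t^2}2+\frac{t^4}{10}
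-\frac{t^6}{150}\Bigr)+O(\zeta^4)\qquad(t\leq1).
\]
The averages over the nuclear volume are therefore
\begin{equation}
\nu_0=\langle\nu\rangle=1-0.043\,\zeta^2,\qquad
\nu_1=\langle\nu\cos2\theta_0\rangle=1-0.264\,\zeta^2,
\label{shape}
\end{equation}
up to $O(\zeta^4)$. The main dependence on $\zeta$ is kept exactly in
\begin{equation}
B=\frac{c_p\,r_N^s}{k^3}
=\frac{(b+1)(2-b)}{2b\,\Gamma(s+3)}\,(kr_N)^s .
\end{equation}
With $\eta=4\pi/\Lambda_T^4$, Eq.~(\ref{S3}) becomes
\begin{equation}
\mathcal S=-\frac{mMk^3}{\Lambda_T^4}\,B
\Bigl(\nu_0+\frac{2\nu_1}{n+2}\Bigr)\qquad(n\geq3).
\label{S3u}
\end{equation}

For $n=2$ the field extends over the whole ion. Write
$\mathcal S=\int\mathcal K\,dr$, where
\[
\mathcal K=\sum_aw_a\bigl[(\chi E_a+W)N_a-m\Psi D_a\bigr],
\]
and subtract the short-distance form
$\mathcal K_0=mu_p^2(\chi N_0+\Psi rN_0')$. The integral of $\mathcal K_0$
is $mu_p^2J$, and it converges because $\Phi N_0\sim r^{s-1}$ with
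$-1<s<0$. By Eq.~(\ref{lemma}) the difference $\mathcal K-\mathcal K_0$ is
$O(Km^2u_p^2r^{s})$ for $r_N\ll r\ll1/m$, which is integrable at the origin.
The region $r\lesssim r_N$ contributes to this difference only $O(mr_N)$
relative to $mu_p^2J$. To that accuracy we may evaluate the difference for a
point nucleus, so that
\begin{equation}
\mathcal S=m\,c_pJ+T,\qquad
T=\int_0^\infty(\mathcal K-\mathcal K_0)_{\rm point}\,dr .
\end{equation}

For a point nucleus $\chi=-4K/(3r^3)$, $\Psi=-K/(3r^3)$ and
$W=-K\zeta/r^4$. Moreover $\zeta/r=-mbs/(2y)$. Equations (\ref{densities})
and (\ref{calN}) then give
\begin{eqnarray}
\mathcal K&=&-\frac{KmP}{r^3}\Bigl\{\frac13\Bigl[2bA-(b^2-b-1)(\gamma-y)
-\frac{a_2b}{2}y^2\Bigr]\nonumber\\
&&\qquad\qquad{}-\gamma e^{-(b-1)y}
-\frac{bs}{2y}\bigl[A-e^{-(b-1)y}\bigr]\Bigr\}.
\end{eqnarray}
The subtraction $\mathcal K_0$ is the leading power $y^{s-1}$ of this
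expression. The subtracted integral can thus be done term by term with
$\int_0^\infty y^{z-1}e^{-\lambda y}dy=\lambda^{-z}\Gamma(z)$, continued to
negative $z$. The result is
\begin{equation}
T=-Kmk^3\,\frac{Q}{b\,s(s+1)(s+2)},
\end{equation}
where
\begin{eqnarray}
Q&=&\frac{2b-\gamma(b^2-b-1)}3-\frac{s(b^2-b+1)}3+\frac{a_2b\,s(s+1)}2
-\gamma b^{-s}\nonumber\\
&&{}-\frac{bs}2\Bigl[\frac{1-b^{1-s}}{s-1}-(b-1)+a_2s\Bigr]\nonumber\\
&=&b-1-\frac s2+\frac{bs}2\Bigl(a_2+\frac1{1-s}\Bigr)
-\frac{(2+3s)\,b^{-s}}{2(1-s)} .
\end{eqnarray}
This part contains neither nuclear structure nor the ultraviolet cutoff.

The other part is $J=\frac13\int\Phi N_0(4+2\cos2\theta_0)\,dr$. For a
uniform sphere Eq.~(\ref{logcase}) gives $\Phi=-3K\varphi/(2r_N^3)$, where,
with $L=\ln(r_N/\varepsilon)$,
\begin{equation}
\varphi=2L+\ln(1-t^2)\quad(t<1),\qquad
\varphi=\ln\frac{t+1}{t-1}-\frac2t\quad(t>1).
\end{equation}
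The term $2L$ is integrated with Eq.~(\ref{shape}). The tail $2/(3t^3)$ of
$\varphi$ is integrated with $\nu=t^s$ and $\cos2\theta_0=\gamma$, and
contributes $-Kr_N^s(6+s)/(3|s|)$ to $J$. All the remaining terms are
$O(\zeta^2)$, because
\[
\int_0^1t^2\ln(1-t^2)\,dt
=-\int_1^\infty t^2\Bigl(\varphi-\frac2{3t^3}\Bigr)dt
=\frac23\ln2-\frac89 .
\]
Adding the two parts, we obtain for $n=2$
\begin{equation}
\mathcal S=-\frac{3mMk^3}{8M_D^4}\Bigl\{\frac{Q}{b\,s(s+1)(s+2)}
+2B\Bigl[\frac{2\nu_0+\nu_1}3\,L+\frac1{|s|}-\frac16+O(\zeta^2)\Bigr]\Bigr\}.
\label{S2}
\end{equation}
The $O(\zeta^2)$ term is a constant that depends on the nuclear shape. It is
equivalent to a rescaling of $\varepsilon$ by a factor $1+O(\zeta^2)$.

As $\zeta\to0$ we have $Q\to s(\ln2-4/3)$ and $2B/|s|\to3/16$, so that
\begin{equation}
\mathcal S\to-\frac{3mM(\zeta m)^3}{8M_D^4}
\Bigl(\frac{\ln2}4-\frac7{48}\Bigr).
\label{NR}
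\end{equation}
This provides a check on the relativistic calculation. The Newtonian
integral $-Km\int\sum w_aN_a\,r^{-3}dr$, taken from Eq.~(\ref{calN}) at
$b=2$, gives the factor $\frac14(\ln2-1+\frac5{12})$, in agreement with
Eq.~(\ref{NR}). The cutoff and the nuclear radius have both disappeared in
this limit. At finite $\zeta$ the cutoff enters Eq.~(\ref{S2}) only through
$\ln\varepsilon$, which is common to all ions and can be eliminated between
two of them.

Table 2 lists values of Eqs.~(\ref{S3u}) and (\ref{S2}). They are subject to
corrections of order $1/Z$ and $mr_N$ and to the shape terms indicated
above, so the entries for the lightest ions are only indicative. Neutral
helium is outside the range of these closed forms. Equation (\ref{main})
still applies to its correlated states, but we have not calculated their
electronic factors.

\vskip 4mm
\textbf{Table 2.} Weights in Eq.~(\ref{S}) and the ADD signal as a
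frequency. For mass number $A_N$ we take $M=A_N$ u and
$r_N=1.2A_N^{1/3}$ fm. For $n=2$, $M_D=1/\varepsilon=1$ TeV; for $n=3$,
$\Lambda_T=1$ TeV. Larger $n$ changes only the last factor of
Eq.~(\ref{S3u}).
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline\hline
~Ion~ & $b/(b+2)$ & $b^{-b^2}$ & $n=2$ (Hz) & $n=3$ (Hz)\\
\hline
$^{12}$C$^{4+}$ & 0.49994 & 0.06264 & $-1.9\times10^{-7}$
 & $-4.0\times10^{-9}$\\
$^{16}$O$^{6+}$ & 0.49989 & 0.06275 & $-7.0\times10^{-7}$
 & $-2.3\times10^{-8}$\\
$^{40}$Ca$^{18+}$ & 0.49933 & 0.06412 & $-7.2\times10^{-5}$
 & $-6.3\times10^{-6}$\\
$^{132}$Xe$^{52+}$ & 0.49484 & 0.07569 & $-5.4\times10^{-2}$
 & $-7.3\times10^{-3}$\\
$^{208}$Pb$^{80+}$ & 0.48692 & 0.09942 & $-2.3$ & $-0.34$\\
$^{238}$U$^{90+}$ & 0.48268 & 0.11391 & $-8.3$ & $-1.3$\\
\hline
\end{tabular}
\end{center}
\vskip 4mm

The conventions for the gravity scale in Ref.~\refcite{LZD} differ from
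ours, so only orders of magnitude should be compared. For Pb$^{80+}$ and
$n=2$, the signal that survives the removal of nuclear structure is about as
large as the whole shift estimated there. For $n=3$ it is several thousand
times larger. The reason is that a cutoff at the nuclear surface discards
the dominant interior contribution \cite{DL}, and Eq.~(\ref{S3}) shows that
a definite part of this contribution is observable in principle.

These results give no new limit on the gravity scale. The intra-shell
transition in helium-like uranium has been measured to about 0.2 eV
\cite{Loetzsch}, some thirteen orders of magnitude above the last row of
Table 2. Collider data require $\Lambda_T\gtrsim10$ TeV \cite{CMS}, which
lowers the $n\geq3$ entries by a further $10^4$. The nuclear-size terms of
order $(mr_N)^2$, nuclear polarization and the QED corrections are also much
larger than the signal, and would have to be calculated separately.

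To summarize, through relative order $mr_N$ the short-distance shift of a
helium-like ion depends on three constants. Two of them can be changed at
will by redistributing the nuclear charge. The third is the weighted Shapiro
delay $J$, which appears only through $p_{1/2}$ orbitals. The combination
(\ref{S}) of three ionization energies removes the first two constants and
keeps the third. Equations (\ref{S3}) and (\ref{S2}) give its value in the
ADD model for all $n\geq2$, with the electron treated relativistically and
the gravitational distortion of the Coulomb field included. The sum rule
itself does not depend on the model, and may also be useful in tests of QED
and in searches for other short-range forces with highly charged ions.

\end{document}
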